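\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Concentration for Random Circumscribed Polytopes]{A Short Proof of the Concentration Inequality for Random Circumscribed Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A22, 52A27, 60D05, 60E15}

\begin{abstract}
We give a short proof of the concentration inequality of Hoehner and Kur for the volume difference of a $C^2$ convex body with positive Gaussian curvature and a random circumscribed polytope. We expose the polytope through growing dilates of the body and bound the moment generating function by a single resampling argument. No martingales, coverings or reduction to the ball are needed.

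The proof also removes the logarithmic factor from the inequality, and it gives a smaller exceptional probability in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

A natural way to approximate a smooth convex body from the outside is to sample points on its boundary and intersect the supporting halfspaces at those points. The error is measured by the volume of the part of the polytope that lies outside the body. B\"or\"oczky and Reitzner \cite{BR} found the asymptotic mean of this error, and Hoehner and Kur \cite{HK} proved a concentration inequality for it. The purpose of this paper is to give a simpler proof of that inequality.

Throughout, $n\geq2$ and $K\subset\R^n$ is a convex body with $C^2$ boundary, positive Gaussian curvature and Gauss map $\nu$. The probability measure $\mu$ on $\partial K$ has a density $g$ with respect to surface area, and $\inf g>0$. We consider
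\[
P=P_{n,N}:=\bigcap_{i=1}^N\{x\in\R^n:\inner{x-X_i}{\nu(X_i)}\leq0\},\qquad X_1,\dots,X_N\stackrel{\text{i.i.d.}}{\sim}\mu .
\]
We write $|\cdot|$ for volume, and $\Pr_A$ and $\E_A$ for probability and expectation conditional on an event $A$.

\begin{theorem}\label{main}
There are constants $c,c_1>0$, depending only on $K$ and $\mu$, with the following property. For all sufficiently large $N$ there is an event $A$, on which $P$ is bounded, such that
\begin{equation}\label{eq:A}
\Pr(A)\geq1-\exp\big(-c_1N^{\frac{n-1}{n+3}}\big)
\end{equation}
and, for every $\epsilon>0$,
\begin{equation}\label{eq:main}
\Pr\nolimits_A\big(\big||P\setminus K|-m\big|\geq\epsilon\big)\leq2\exp\big(-cN^{1+\frac4{n-1}}\epsilon^2\big).
\end{equation}
Here $m$ may be either the conditional mean $\E_A[|P\setminus K|]$ or the truncated mean $\E[|(P\cap L)\setminus K|]$, where $L$ is any fixed convex body containing $K$ in its interior. In the second case the threshold for $N$ also depends on $L$.
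\end{theorem}

Theorem 1.1 of \cite{HK} states \eqref{eq:main} with the extra factor $(\ln N)^{-(2+\frac4{n-1})}$ in the exponent, and \eqref{eq:A} with $N^{0.5-\frac2{n-1}}\ln N$ in place of $N^{\frac{n-1}{n+3}}$. Since $\frac{n-1}{n+3}>\frac12-\frac2{n-1}$ for all $n\geq2$, Theorem \ref{main} improves both bounds. In particular, the bound \eqref{eq:A} tends to $1$ also for $n\leq4$.

Integrating \eqref{eq:main} shows that the conditional variance is at most $C(K,\mu)N^{-(1+\frac4{n-1})}$. Adding $\Pr(A^c)$ to \eqref{eq:main} gives an unconditional inequality.

\begin{corollary}
Let $m$ be as in Theorem \ref{main}. For all sufficiently large $N$ and every $\epsilon>0$,
\[
\Pr\big(\big||P\setminus K|-m\big|\geq\epsilon\big)\leq2\exp\big(-cN^{1+\frac4{n-1}}\epsilon^2\big)+\exp\big(-c_1N^{\frac{n-1}{n+3}}\big).
\]
\end{corollary}

Two points in the statement deserve comment.

\begin{remark}
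With positive probability all the normals $\nu(X_i)$ lie in one open hemisphere, and then $|P|=\infty$. Hence the expression $\E[|P\setminus K|]$ in \cite{HK} has to be read as a conditional mean or, as is customary \cite{BR,FHZ}, as a truncated mean. Theorem \ref{main} covers both readings.
\end{remark}

\begin{remark}
The condition $\inf g>0$ holds for every continuous positive density. It is also the form in which positivity is used in \cite{HK}, where the estimates depend on $\min g$. Remark \ref{density} shows that it cannot simply be dropped.
\end{remark}

\section{Prior work}

\subsection{Random polytopes}

For inscribed random polytopes, Reitzner \cite{Reitzner} bounded the variance of the volume by the Efron--Stein inequality, and Vu \cite{Vu} proved concentration by a martingale method. Grote and Th\"ale \cite{GT} used cumulants to treat Poisson polytopes in the ball. Recently, Pafis \cite{Pafis} obtained tail bounds at the scale of the mean for a wide class of distributions. For circumscribed polytopes, Fodor, Hug and Ziebarth \cite{FHZ} bounded the variance in a related model with non-tangent hyperplanes.

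The only earlier proof of a concentration inequality for $|P\setminus K|$ that we know of is the one in \cite{HK}. There the volume is split into three layers. The inner layer is handled by McDiarmid's inequality, the middle one by a covering of bounded multiplicity and a union bound over its subfamilies, and the outer one by a net. The argument is carried out for the ball and then adapted to general densities and bodies. We keep the idea of cutting $P$ along a dilate of $K$, but use none of the lemmas of \cite{HK}.

\subsection{Size-biased couplings}

Conditioning on the event that a given point is uncovered, and comparing the result with the original configuration, is a size-biased coupling. Such couplings were built for coverage models by Goldstein and Penrose \cite{GP}. Ghosh and Goldstein \cite{GG} showed that bounded size-biased couplings imply concentration; see also \cite{BGI} for coverage models. The argument closest to ours is that of Arratia and Baxendale \cite{AB}, who obtain both tails from a differential inequality in $\lambda$ for $\E[e^{\lambda Y}]$. For Poisson Boolean models, Gieringer and Last \cite{GL} proved related bounds by a covariance identity.

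The bound of \cite{AB} depends on the worst-case increment of the coupling. In our problem this increment comes from the points farthest from $K$, and it is too large. We therefore keep $\lambda$ fixed and differentiate with respect to the dilation of $K$, so that each point interacts only with points in lower layers. Ordering the events in this way is in the spirit of Boppana and Spencer's proof of Janson's inequality \cite{BS}. No result from this subsection is used below.

\subsection*{Background and notation}

We place the origin in the interior of $K$ and put $h(y):=\inner y{\nu(y)}$. The unit ball is $B_n$, integration over $\partial K$ is with respect to surface area, and $D(u,\rho):=\{y\in\partial K:\|y-u\|<\rho\}$. Constants such as $a,b,c_0,C,C_0$ are positive and depend only on $K$ and $\mu$. We use three standard facts.

First, by Blaschke's rolling theorem \cite[Section 3.2]{Schneider}, there are $0<r\leq R$ such that
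\[
y-r\nu(y)+rB_n\subset K\subset y-R\nu(y)+RB_n\qquad\text{for all }y\in\partial K.
\]
A point $u\in\partial K$ lies in the larger ball and outside the interior of the smaller one. Expanding the squares gives
\begin{equation}\label{eq:roll}
\frac{\|y-u\|^2}{2R}\leq\inner{y-u}{\nu(y)}\leq\frac{\|y-u\|^2}{2r},\qquad u,y\in\partial K.
\end{equation}
After decreasing $r$ and increasing $R$, we may also assume that $r\leq h\leq R$.

Second, since $\partial K$ is a compact $C^1$ hypersurface, the area of $D(u,\rho)$ lies between two positive constant multiples of $\rho^{n-1}$, uniformly for $u\in\partial K$ and $0<\rho\leq4R$.

Third, polar coordinates give, for Borel functions $F\geq0$,
\begin{equation}\label{eq:polar}
\int_{(1+t)K\setminus K}F(x)\,dx=\int_0^t(1+s)^{n-1}\int_{\partial K}F((1+s)u)\,h(u)\,du\,ds .
\end{equation}

\section{Auxiliary lemmas}

Let
\[
V(x):=\{y\in\partial K:\inner{x-y}{\nu(y)}>0\}
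\]
be the part of $\partial K$ that is visible from $x$. Then $x\in P$ if and only if no $X_i$ lies in $V(x)$. The first lemma contains all the geometry that we need.

\begin{lemma}\label{geom}
Let $u\in\partial K$, $0<t\leq1$ and $x=(1+t)u$. Then
\begin{equation}\label{eq:caps}
D(u,r\sqrt t)\subset V(x)\subset D(u,2R\sqrt t).
\end{equation}
Moreover, there are constants $a,b>0$ such that
\begin{gather}
\Pr(x\in P)\leq\exp\big(-aNt^{\frac{n-1}2}\big),\label{eq:prob}\\
\big|\{z\in(1+t)K\setminus K:V(z)\cap V(x)\neq\emptyset\}\big|\leq bt^{\frac{n+1}2}.\label{eq:nbr}
\end{gather}
\end{lemma}

\begin{proof}
By definition, $y\in V(x)$ if and only if $\inner{y-u}{\nu(y)}<\frac t{1+t}h(y)$. The right-hand side lies between $rt/2$ and $Rt$, so \eqref{eq:roll} gives \eqref{eq:caps}.

The first inclusion and $\inf g>0$ give $\mu(V(x))\geq at^{\frac{n-1}2}$. Since $\Pr(x\in P)=(1-\mu(V(x)))^N$, this proves \eqref{eq:prob}.

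Finally, let $z=(1+s)w$ with $w\in\partial K$ and $0<s\leq t$. If $V(z)$ meets $V(x)$, then the second inclusion gives $w\in D(u,4R\sqrt t)$. By \eqref{eq:polar}, these points $z$ occupy a volume of at most $2^{n-1}Rt$ times the area of $D(u,4R\sqrt t)$, which proves \eqref{eq:nbr}.
\end{proof}

For $0\leq t\leq1$, define
\[
Y_t:=\big|(P\cap(1+t)K)\setminus K\big| .
\]
The second lemma says that conditioning on a point of the top layer increases $Y_t$ only slightly.

\begin{lemma}\label{coupling}
Let $u\in\partial K$, $0<t\leq1$ and $x=(1+t)u$. Then for every $\lambda\in\R$,
\[
\E\big[\lambda e^{\lambda Y_t}\one_{\{x\in P\}}\big]\leq\lambda\exp\big(\lambda bt^{\frac{n+1}2}\big)\Pr(x\in P)\,\E\big[e^{\lambda Y_t}\big].
\]
\end{lemma}

\begin{proof}
We may assume that $\Pr(x\in P)>0$. Resample each $X_i$ independently from $\mu$ until it falls outside $V(x)$, leaving it unchanged if it is already outside. The resulting points are independent, each with the law $\mu$ conditioned on $\partial K\setminus V(x)$. Hence the polytope $P'$ that they generate has the law of $P$ conditioned on $x\in P$. Let $Y_t'$ be the corresponding volume.

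If $z\in P'\setminus P$, then some $X_i$ lies in $V(z)$ and has been moved, so $X_i\in V(z)\cap V(x)$. Thus \eqref{eq:nbr} gives $Y_t'\leq Y_t+bt^{\frac{n+1}2}$. The function $y\mapsto\lambda e^{\lambda y}$ is nondecreasing for either sign of $\lambda$. Therefore
\[
\E\big[\lambda e^{\lambda Y_t}\,\big|\,x\in P\big]=\E\big[\lambda e^{\lambda Y_t'}\big]\leq\lambda\exp\big(\lambda bt^{\frac{n+1}2}\big)\E\big[e^{\lambda Y_t}\big].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $v:=N^{-(1+\frac4{n-1})}$. For a parameter $T\in(0,1]$, to be chosen in Subsection \ref{conclusion}, we write
\[
|P\setminus K|=Y_T+W,\qquad W:=|P\setminus(1+T)K| .
\]
We show that $Y_T$ is subgaussian at the scale $\sqrt v$ over a long range, and that $W$ is rarely nonzero.

\subsection{The random variable $Y_T$ is concentrated}

\begin{lemma}\label{mgf}
There is a constant $C_0$ such that for all $N\geq1$, $0<T\leq1$ and $|\lambda|\leq aN/(2bT)$,
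\[
\E\big[e^{\lambda(Y_T-\E[Y_T])}\big]\leq e^{C_0v\lambda^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, we have $Y_t=\int_0^tU_s\,ds$, where
\[
U_s:=(1+s)^{n-1}\int_{\partial K}\one_{\{(1+s)u\in P\}}\,h(u)\,du
\]
is bounded by a constant. Hence $e^{\lambda Y_t}=1+\int_0^t\lambda U_se^{\lambda Y_s}\,ds$. By Fubini's theorem, the positive function $M(t):=\E[e^{\lambda Y_t}]$ is Lipschitz, and $M'(t)=\E[\lambda U_te^{\lambda Y_t}]$ for almost every $t$. Integrating Lemma \ref{coupling} over $u\in\partial K$, we obtain
\[
M'(t)\leq\lambda\exp\big(\lambda bt^{\frac{n+1}2}\big)\,\E[U_t]\,M(t).
\]
Divide by $M(t)$, integrate over $[0,T]$, and subtract $\lambda\E[Y_T]=\lambda\int_0^T\E[U_t]\,dt$. Since $M(0)=1$, this gives
\begin{equation}\label{eq:key}
\ln\E\big[e^{\lambda(Y_T-\E[Y_T])}\big]\leq\int_0^T\lambda\Big(\exp\big(\lambda bt^{\frac{n+1}2}\big)-1\Big)\E[U_t]\,dt .
\end{equation}

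By \eqref{eq:prob}, $\E[U_t]\leq C\exp(-aNt^{\frac{n-1}2})$. Also, $\lambda(e^{\lambda\beta}-1)\leq\lambda^2\beta e^{|\lambda|\beta}$ for $\beta\geq0$, and the assumption on $\lambda$ gives $|\lambda|bt^{\frac{n+1}2}\leq\frac a2Nt^{\frac{n-1}2}$ for $t\leq T$. Thus the right-hand side of \eqref{eq:key} is at most
\[
Cb\lambda^2\int_0^\infty t^{\frac{n+1}2}\exp\Big(-\frac a2Nt^{\frac{n-1}2}\Big)\,dt=C_0\lambda^2N^{-\frac{n+3}{n-1}}=C_0v\lambda^2,
\]
where we substituted $t=N^{-\frac2{n-1}}s$.
\end{proof}

\subsection{The random variable $W$ vanishes with high probability}

\begin{lemma}\label{contain}
There is a constant $c_0$ such that for all $0<T\leq1$, with $q:=c_0T^{\frac{n-1}2}$,
\[
\Pr\big(P\not\subset(1+T)K\big)\leq q^{-1}e^{-qN}.
\]
\end{lemma}

\begin{proof}
Put $\rho:=r\sqrt T/2$, and choose $c_0$ so that $\mu(D(w,\rho))\geq q$ for all $w\in\partial K$. Let $G$ be the set of $w\in\partial K$ for which $D(w,\rho)$ contains no $X_i$. By Fubini's theorem, $\E[\mu(G)]\leq e^{-qN}$.

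If $P\not\subset(1+T)K$, then by convexity $(1+T)u\in P$ for some $u\in\partial K$. By \eqref{eq:caps}, no $X_i$ lies in $D(u,2\rho)$. Hence $G\supset D(u,\rho)$, and so $\mu(G)\geq q$. Now apply Markov's inequality.
\end{proof}

\subsection{Conclusion of the proof}\label{conclusion}

Put $\ell:=N^{\frac{n-1}{n+3}}$ and $T:=N^{-\frac8{(n-1)(n+3)}}$, so that
\[
NT^{\frac{n-1}2}=vN^2/T^2=\ell .
\]
Let $\epsilon_0:=C_0avN/(bT)$. Lemma \ref{mgf} with $\lambda=\pm\epsilon/(2C_0v)$ and Markov's inequality give
\begin{equation}\label{eq:chernoff}
\Pr\big(|Y_T-\E[Y_T]|\geq\epsilon\big)\leq2\exp\Big(-\frac{\epsilon^2}{4C_0v}\Big),\qquad0\leq\epsilon\leq\epsilon_0 .
\end{equation}
Define
\[
A:=\{P\subset(1+T)K\}\cap\{|Y_T-\E[Y_T]|<\epsilon_0\}.
\]
By Lemma \ref{contain} and \eqref{eq:chernoff}, for a suitable $c_1$ and all large $N$,
\[
\Pr(A^c)\leq\frac N{c_0\ell}\,e^{-c_0\ell}+2\exp\Big(-\frac{C_0a^2}{4b^2}\,\ell\Big)\leq e^{-c_1\ell}\leq\frac12 .
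\]
This is \eqref{eq:A}. On $A$ we have $|P\setminus K|=Y_T$, and
\begin{equation}\label{eq:cond}
\Pr\nolimits_A\big(|Y_T-\E[Y_T]|\geq\epsilon\big)\leq4\exp\Big(-\frac{\epsilon^2}{4C_0v}\Big)\qquad\text{for all }\epsilon\geq0 .
\end{equation}
Indeed, for $\epsilon\leq\epsilon_0$ this follows from \eqref{eq:chernoff}, and for $\epsilon>\epsilon_0$ the left-hand side is zero.

It remains to move the center to $m$. Both choices of $m$ satisfy $|m-\E[Y_T]|\leq C_1\sqrt v$. For the conditional mean, this follows by integrating \eqref{eq:cond} over $\epsilon$. For the truncated mean, take $N$ so large that $(1+T)K\subset L$. Then $|(P\cap L)\setminus K|$ and $Y_T$ agree on $A$, so their means differ by at most $|L|e^{-c_1\ell}$, which is less than $\sqrt v$ for large $N$.

Since $\max\{\epsilon-C_1\sqrt v,0\}^2\geq\epsilon^2/2-C_1^2v$, inequality \eqref{eq:cond} yields
\[
p:=\Pr\nolimits_A\big(\big||P\setminus K|-m\big|\geq\epsilon\big)\leq C_2\exp\Big(-\frac{\epsilon^2}{8C_0v}\Big),\qquad C_2:=4e^{C_1^2/(4C_0)}.
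\]
Let $\theta:=\ln2/\ln C_2\in(0,1)$. As $p\leq1$, we have $p\leq p^\theta\leq2\exp(-\theta\epsilon^2/(8C_0v))$, which is \eqref{eq:main}. \qed

\medskip

The last remark concerns the hypothesis on $g$ and is not part of the proof.

\begin{remark}\label{density}
Pointwise positivity of $g$ is not enough, even for the weaker inequality of \cite{HK}. For $n\geq5$, that inequality places $|P\setminus K|$ within $N^{-1/2}$ of a deterministic number with probability tending to $1$.

Take $K=B_n$, $k=n^2$ and $u_0\in\partial K$. Let $g(y)$ be proportional to $\|y-u_0\|^k$ for $y\neq u_0$, with $g(u_0)=1$, and put $\rho=N^{-1/(n-1+k)}$. By \eqref{eq:caps}, which does not involve $\mu$, we have $\mu(V((1+t)u))\geq ct^{\frac{n-1}2}\max\{\|u-u_0\|,\sqrt t\}^k$. Hence
\[
\E[Y_1]\leq C\rho^2\int_{\partial K}\min\big\{1,(\rho/\|u-u_0\|)^{\frac{2k}{n-1}}\big\}\,du\leq C'\rho^{n+1}.
\]
The proof of Lemma \ref{contain} still gives $\Pr(P\subset2K)\to1$. So for large $N$, we have $|P\setminus K|\leq2C'\rho^{n+1}$ with probability at least $1/3$.

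On the other hand, for any fixed $\gamma>0$ the cap $D(u_0,\gamma\rho)$ has measure $O(1/N)$, so it contains no $X_i$ with probability bounded away from zero. In that case \eqref{eq:caps} and \eqref{eq:polar} give $|P\setminus K|\geq c'(\gamma\rho)^{n+1}$, with $c'$ independent of $\gamma$. Taking $\gamma$ large, we see that $|P\setminus K|$ fluctuates by at least $\rho^{n+1}$, which is much larger than $N^{-1/2}$.
\end{remark}

\end{document}
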